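# Secrecy via sources and channels from one hashing inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prabhakaran, Eswaran and Ramchandran found an achievable trade-off between secret-message and secret-key rates, and proved it optimal for parallel degraded sources and channels. We give a short, self-contained proof of all three of their theorems. Encoding, decoding, secrecy and key uniformity all follow from one lower bound on the entropy of a random hash. The proof uses no typical sets or codebooks, and gives strong secrecy directly.

## 1. Statements and prior work

### The model

Alphabets are finite and logarithms are binary. Bold letters denote blocks of length $n$. For a random variable $F$ with alphabet $\mathcal F$, put
$$\Delta(F|W)=\log|\mathcal F|-H(F|W).$$
This is nonnegative, can only increase under further conditioning, and satisfies
$$\Delta(F,F'|W)=\Delta(F|W)+\Delta(F'|F,W).$$

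In the **state model**, Alice knows an i.i.d. state sequence $\mathbf S$ and an independent uniform message $M$. Using private randomness, she produces a key $K$ and an input $\mathbf X$ to a memoryless channel $p(y,z|x,s)$. Bob sees $\mathbf Y$ and Eve sees $\mathbf Z$. The key is **message-free** if it is a function of $\mathbf S$ and the private randomness alone.

A pair $(R_M,R_K)$ is **achievable** if there are codes such that, as $n\to\infty$:

- the rates $\frac1n\log|\mathcal M|$ and $\frac1n\log|\mathcal K|$ tend to $R_M$ and $R_K$;
- Bob recovers $(M,K)$ with probability tending to one;
- $\Delta(M,K|\mathbf Z)\to0$.

The pair is **weakly achievable** if the last quantity is only required to be $o(n)$. These sets of pairs are closed, by a diagonal argument. Since $\Delta(M,K|\mathbf Z)=\Delta(M,K)+I(M,K;\mathbf Z)$, weak achievability with a message-free key is the definition in [1, Section II].

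In the **source–channel model**, Alice, Bob and Eve see the respective components of an i.i.d. source $(A,B,E)$, and there is an independent channel $p(y,z|x)$. This is the state model with state $A$ and outputs $(B,Y)$ and $(E,Z)$.

### The theorems

Write
$$\mathcal R(\alpha,\beta)=\{(R_M,R_K)\in[0,\infty)^2:\ R_M\le\alpha,\ R_M+R_K\le\beta\}.$$
The numbering follows [1].

**Theorem 1.** In the state model, let $V-U-(X,S)-(Y,Z)$ be a Markov chain with $V$ independent of $S$. Then every pair in $\mathcal R(\alpha,\beta)$ is achievable, where
$$\alpha=I(U;Y)-I(U;S),\qquad \beta=I(U;Y|V)-I(U;Z|V).$$

**Theorem 2.** In the source–channel model, let $T-A-(B,E)$ and $V-U-X-(Y,Z)$ be independent Markov chains. Put
$$\alpha=I(U;Y)-I(T;A)+I(T;B),$$
$$\beta_c=I(U;Y|V)-I(U;Z|V),\qquad \beta_s=I(T;B)-I(T;E),$$
and $\beta=[\beta_c]_++[\beta_s]_+$. Then every pair in $\mathcal R(\alpha,\beta)$ is achievable with a message-free key.

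**Theorem 3.** Suppose the source has two independent components, degraded as $A-B-E$ and $A'-E'-B'$. Suppose the channel has two independent components, degraded as $X-Y-Z$ and $X'-Z'-Y'$. Then the achievable set is the union, over $p(t|a)$, $p(x)$ and $p(x')$, of $\mathcal R(\alpha,\beta)$ with
$$\alpha=I(X;Y)+I(X';Y')-I(T;A)+I(T;B),$$
$$\beta=I(X;Y)-I(X;Z)+I(T;B)-I(T;E).$$
The set is the same for weak achievability, and whether or not the key must be message-free.

In [1], the channel terms in this last $\beta$ are conditioned on an auxiliary $V$. The union is unchanged, because
$$I(X;Y|V)-I(X;Z|V)=I(X;Y|Z,V)\le I(X;Y|Z)=I(X;Y)-I(X;Z).$$

In Theorem 1 the key may be computed from the message, as it is in the constructions of [1] and [3]. Section 7 shows that this is unavoidable in the state model.

### Previous proofs

The original proof of Theorem 1 [1, Appendix A] has two cases with different superposition codebooks. Each case needs a covering estimate, decoding estimates for Bob and for Eve, and a four-term equivocation calculation.

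The simplest later proof I know is that of Bunin, Goldfeld, Permuter, Shamai, Cuff and Piantanida [3], which builds on [2] and gives a larger region with semantic security. It uses a superposition codebook, a likelihood encoder, two soft-covering lemmas and a joint-typicality decoder. Han and Sasaki [4] gave an elementary proof of the superposition soft-covering lemma. For messages alone, Anshu, Hayashi and Warsi [5] gave a one-shot proof, valid also for quantum channels, using two resolvability lemmas and a decoding bound.

### What is new

The contribution is a proof in which **one estimate replaces the separate covering, decoding and secrecy analyses**. Apart from the endpoint $\alpha=0$, all of Theorem 1 is proved in Sections 2 and 3, with one construction and explicit auxiliary rates. Only textbook inequalities are imported, together with Carathéodory's theorem in the converse.

We also obtain the message-free key that the definition in [1] requires for Theorem 2. The constructions of [1] and [3] do not supply it.

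The ingredients have precedents. Hashing an i.i.d. block and then reversing the experiment is the method of Yassaee, Aref and Gohari [6]; see also Renes and Renner [7]. That method rests on two separately proved results, a uniformity theorem and the Slepian–Wolf theorem [8]. Here they are the two extreme cases of one short calculation. Its Jensen step is familiar from privacy amplification [9, 10] and one-shot coding [11]. The converse is a shortened form of the argument in [1].

## 2. Two lemmas

Call a quantity **negligible** if it is $O(2^{-cn})$ for some $c>0$. A **hash of rate $r$** is a uniformly random map into strings of $nr+O(1)$ bits. Cutting its output into pieces gives independent hashes. Entropies are always computed with the maps held fixed.

**Lemma 1 (hashing).** Take $n$ i.i.d. copies of $(G,W)$, where $G=(G_1,\dots,G_k)$. Let $F=(f_1(\mathbf G_1),\dots,f_k(\mathbf G_k))$, where the $f_j$ are independent hashes of rates $r_j$. Write $r_J=\sum_{j\in J}r_j$ and $G_J=(G_j)_{j\in J}$.

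(a) If $r_J<H(G_J|W)$ for all nonempty $J$, then $\mathbb E_f\,\Delta(F|\mathbf W)$ is negligible.

(b) If $r_J>H(G|G_{J^c},W)$ for all nonempty $J$, then $\mathbb E_f\,H(\mathbf G|F,\mathbf W)$ is negligible.

*Proof.* Let $f_j$ have $b_j$ output bits, and write $b_J=\sum_{j\in J}b_j$. Two values $\mathbf g,\mathbf g'$ collide with probability at most $\prod_j(1\{\mathbf g'_j=\mathbf g_j\}+2^{-b_j})$. Expand the product and average over $\mathbf g'\sim p(\cdot|\mathbf w)$:
$$\mathbb E_f\Pr[F=f(\mathbf g)\mid \mathbf w]\le\sum_J x_J,\qquad x_J=p(\mathbf g_J|\mathbf w)\,2^{-b_{J^c}}.$$
Apply Jensen's inequality and average over $(\mathbf g,\mathbf w)$. For any subset $J_0$,
$$
\begin{aligned}
\mathbb E_fH(F|\mathbf W)&\ge-\mathbb E\log\sum_Jx_J\\
&=nH(G_{J_0}|W)+b_{J_0^c}-\mathbb E\log\Big(1+\sum_{J\ne J_0}\frac{x_J}{x_{J_0}}\Big).
\end{aligned}\tag{1}
$$

Suppose $J_0$ is the unique minimizer of $\varphi(J)=H(G_J|W)+r_{J^c}$. For $J\ne J_0$, the variable $\log(x_J/x_{J_0})$ is, up to $O(1)$, a sum of $n$ independent copies of a finite-valued variable $\xi_J$ with mean $\varphi(J_0)-\varphi(J)<0$. Hence $\mathbb E\,2^{t\xi_J}<1$ for all these $J$ when $t\in(0,1]$ is small enough. Since $\ln(1+\sum y_J)\le t^{-1}\sum y_J^t$ for $y_J\ge0$, the last expectation in (1) is negligible.

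The hypothesis of (a) says that the unique minimizer is the empty set, and then (1) is the claim. The hypothesis of (b) says that it is the full set. The claim then follows from $H(\mathbf G|F,\mathbf W)=nH(G|W)-H(F|\mathbf W)$. ∎

**Lemma 2 (reversal).** For each $n$, let $P$ be a law of $(C,M,K,\mathbf S,\mathbf X,\mathbf Y,\mathbf Z)$ in which $\mathbf S$ has the state law and $(\mathbf Y,\mathbf Z)$, given the rest, follows the channel. Let $C,M,K$ be strings of $O(n)$, $nR_M+O(1)$ and $nR_K+O(1)$ bits. If
$$H(M,K|\mathbf Y,C),\qquad \Delta(M,K|\mathbf Z,C),\qquad \Delta(C,M|\mathbf S)\tag{2}$$
are negligible, then $(R_M,R_K)$ is achievable. If $\Delta(M|\mathbf S,C,K)$ is also negligible, the key can be message-free.

*Proof.* Define a law $Q$ as follows. Draw $(C,M)$ uniformly and independently of $\mathbf S$. Draw $(K,\mathbf X)$ from $P(\cdot|\mathbf S,C,M)$, defined arbitrarily on null events, and apply the channel. Then $D(P\|Q)=\Delta_P(C,M|\mathbf S)$.

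For a message-free key, instead draw $K$ from $P(\cdot|\mathbf S,C)$ and then $\mathbf X$ from $P(\cdot|\mathbf S,C,M,K)$. Then $D(P\|Q)=\Delta_P(C|\mathbf S)+\Delta_P(M|\mathbf S,C,K)$.

In either case, Pinsker's inequality shows that the total variation distance $\tau$ is negligible. By Fano's inequality applied to a maximal coupling, each entropy differs under $P$ and $Q$ by at most $O(n)\tau+h(\tau)$, where $h$ is binary entropy. So the sum of the first two quantities in (2) is negligible under $Q$.

That sum is an average over $C$, so it is negligible given some value $C=c$. Under $Q$, the variable $C$ is independent of $(M,\mathbf S)$, so fixing $c$ gives a code. Bob guesses the most likely $(M,K)$. He errs with probability at most $H(M,K|\mathbf Y,C=c)$, because $1-\max q\le-\log\max q\le H(q)$ for every distribution $q$. ∎

## 3. Proof of Theorem 1

Append an independent fair bit to $V$, and then append $V$ to $U$. This leaves $\alpha$ and $\beta$ unchanged. Now $V$ is a function of $U$, and $H(V|Y)\ge1$. Note that
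$$\alpha=H(U|S)-H(U|Y),\qquad\beta=H(U|V,Z)-H(U|V,Y).$$

There is nothing to prove if $\alpha<0$ or $\beta\le0$. Section 5 treats $\alpha=0$. So, by closedness, we may assume that for some $\delta\in(0,1)$,
$$R_M+2\delta<\alpha,\qquad R_M+R_K+2\delta<\beta.\tag{3}$$

Take $n$ i.i.d. copies of $(S,V,U,X,Y,Z)$. Hash $\mathbf V$ to $C_1$ at rate $r_1$. Independently, hash $\mathbf U$ to $(C_2,M,K)$ at rates $(r_2,R_M,R_K)$. Put $C=(C_1,C_2)$ and choose
$$r_1=H(V|Y)-\delta,\qquad r_2=H(U|V,Y)+2\delta,$$
so that $r_1+r_2=H(U|Y)+\delta$. Apply Lemma 1 once for each party.

**Bob.** We have $r_1>0$, $r_2>H(U|V,Y)$ and $r_1+r_2>H(U|Y)$. By (b), the right side of
$$H(M,K|\mathbf Y,C)\le H(\mathbf U|\mathbf Y,C)$$
has negligible mean.

**Eve.** By (3), $r_2+R_M+R_K<H(U|V,Z)$. By (a), the right side of
$$\Delta(M,K|\mathbf Z,C)\le\Delta(C_2,M,K|\mathbf V,\mathbf Z)$$
has negligible mean.

**Alice.** We have $r_1<H(V)=H(V|S)$, and (3) gives $r_1+r_2+R_M<H(U|S)$. By (a), applied to the two hashes $C_1$ and $(C_2,M)$, the quantity $\Delta(C,M|\mathbf S)$ has negligible mean.

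Fix maps for which the sum of the three quantities in (2) is negligible, and apply Lemma 2. ∎

## 4. Proof of Theorem 2

If $\beta_c<0$, replace $V$ by $U$. If $\beta_s<0$, replace $T$ by a constant. Neither change decreases $\alpha$ or $\beta$, so we may assume $\beta=\beta_c+\beta_s$. Theorem 1, with $(T,U)$ in place of $U$, now gives the region.

To make the key message-free, we hash it from $T$ alone. Prepare $V$ and $U$ as in Section 3 and assume (3), again leaving $\alpha=0$ to Section 5. Put
$$\rho=\max\{I(T;A)-I(T;B),\ R_K-\beta_s\}+\delta>0.$$
By (3) and $\beta_c\le I(U;Y)$, we have $R_M+\rho+\delta<I(U;Y)$. Use three independent hashes:

| Input | Output | Rate of the $C$ part |
|---|---|---|
| $\mathbf T$ | $(C_0,K)$ | $r_0=H(T\mid B)-\rho$ |
| $\mathbf V$ | $C_1$ | $r_1=H(V\mid Y)-\delta$ |
| $(\mathbf T,\mathbf U)$ | $(C_2,M)$ | $r_2=H(U\mid V,Y)+\rho+2\delta$ |

Appending enough independent fair bits to $T$ makes $r_0>0$ without changing $\alpha$, $\beta$ or $\rho$. Put $C=(C_0,C_1,C_2)$.

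**Bob.** All three rates are positive, and
$$r_2>H(U|V,Y),\qquad r_0+r_2>H(T|B)+H(U|V,Y),$$
$$r_1+r_2>H(U|Y),\qquad r_0+r_1+r_2>H(T|B)+H(U|Y).$$
So (b) applies to $H(\mathbf T,\mathbf U|\mathbf B,\mathbf Y,C)$, which bounds $H(M,K|\mathbf B,\mathbf Y,C)$.

**Eve.** We have
$$r_0+R_K<H(T|E),\qquad r_0+R_K+r_2+R_M<H(T|E)+H(U|V,Z).$$
So (a) applies to $\Delta(C_0,K,C_2,M|\mathbf E,\mathbf V,\mathbf Z)$, which bounds $\Delta(M,K|\mathbf E,\mathbf Z,C)$.

**Alice.** We have $r_0<H(T|A)$, $r_1<H(V)$ and $r_1+r_2+R_M<H(U)$. So (a) applies to both terms of
$$\Delta(C_0|\mathbf A)+\Delta(C_1,C_2,M|\mathbf A,\mathbf T).$$
Since $(C_0,K)$ is a function of $\mathbf T$, this sum bounds both $\Delta(C,M|\mathbf A)$ and $\Delta(M|\mathbf A,C,K)$.

Fix good maps as before and apply the message-free form of Lemma 2. ∎

## 5. The endpoint $\alpha=0<\beta$

Use the notation of Theorem 1, with $V$ a function of $U$. This includes Theorem 2 through the substitution in Section 4. Since $\alpha=I(U;Y|S)-I(U;S|Y)$, these two terms have a common value $\gamma$.

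**Suppose $\gamma>0$.** By closedness, it suffices to make $\alpha$ positive while changing $\beta$ arbitrarily little.

In Theorem 2 we have $\gamma=I(T;A)-I(T;B)$. Erasing $T$ independently with small probability $\eta$ gives $\alpha=\eta\gamma$ and multiplies $\beta_s$ by $1-\eta$.

In Theorem 1 we have $I(X;Y|S)\ge\gamma>0$. So in some state $s_0$ of positive probability, two inputs $x_0,x_1$ give different laws for $Y$. Let $U^*$ be a fair bit independent of $S$, and let $V^*$ be constant. Send $x_{U^*}$ in state $s_0$ and $x_0$ otherwise. This choice has $\alpha^*=I(U^*;Y)>0$.

Use this choice with probability $\eta$ and the original one otherwise. Make the selection independently of $S$, and append it to both auxiliaries. The new $\alpha$ is at least $\eta\alpha^*$, and the new $\beta$ tends to the old one as $\eta\to0$.

**Suppose $\gamma=0$.** We use the classical double Markov argument [12]. Almost surely,
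$$p_{U|S}(\cdot|S)=p_{U|S,Y}(\cdot|S,Y)=p_{U|Y}(\cdot|Y).$$
Call this finite-valued random vector $G$. Both Alice and Bob know it, and $U-G-Y$ is a Markov chain. Therefore
$$\beta=I(U;G|V)-I(U;Z|V)\le I(U;G|V,Z)\le H(G|Z).$$
Alice draws her inputs letter by letter from $p(x|s)$. The key is a hash of $\mathbf G$ of any rate below $\beta$. It is message-free, Bob knows it, and Lemma 1(a) gives secrecy and uniformity. Closedness gives the rate $\beta$ itself. ∎

## 6. Proof of Theorem 3

For achievability, apply Theorem 2 with $U=(X,X')$ and $V=X'$, taking $X$ and $X'$ independent.

For the converse, take codes that weakly achieve $(R_M,R_K)$, with any kind of key. Put
$$N=(M,K),\qquad L=(\mathbf Y',\mathbf B'),\qquad W=(N,\mathbf Y,\mathbf Z,L).$$
Write $\lesssim$ for inequality up to $o(n)$. Fano's inequality gives $H(N|\mathbf Y,\mathbf B,L)=o(n)$. Since $L$ is obtained from Eve's $(\mathbf Z',\mathbf E')$ through independent noise, secrecy gives $n(R_M+R_K)\lesssim H(N|\mathbf Z,\mathbf E,L)$. Hence
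$$
\begin{aligned}
n(R_M+R_K)&\lesssim I(N;\mathbf Y|\mathbf Z,\mathbf E,L)+I(N;\mathbf B|\mathbf Y,\mathbf Z,\mathbf E,L)\\
&\le I(\mathbf X;\mathbf Y|\mathbf Z)+I(W;\mathbf B|\mathbf E).
\end{aligned}\tag{4}
$$
The second line uses the chain $(N,\mathbf E,L)-\mathbf X-(\mathbf Y,\mathbf Z)$.

Next, $M$ is part of $W$ and is independent of the sources. So
$$
\begin{aligned}
H(M)+I(W;\mathbf A|\mathbf B,\mathbf E)&=I(M,\mathbf A;W|\mathbf B,\mathbf E)\\
&\lesssim I(M,\mathbf A;\mathbf Y,\mathbf Z,L|\mathbf B,\mathbf E)\\
&=I(M,\mathbf A;\mathbf Y,\mathbf Z,\mathbf Y'|\mathbf B,\mathbf E,\mathbf B')\\
&\le I(\mathbf X,\mathbf X';\mathbf Y,\mathbf Z,\mathbf Y')\\
&\le I(\mathbf X;\mathbf Y)+I(\mathbf X';\mathbf Y').
\end{aligned}\tag{5}
$$
The last four steps use, in order, Fano's inequality, the independence of $\mathbf B'$ from $(M,\mathbf A,\mathbf B,\mathbf E)$, data processing, and the degraded product form of the channel.

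Let $T_i=(W,(B_j,E_j)_{j\ne i})$. The encoder does not see $(B_i,E_i)$, so $T_i-A_i-B_i-E_i$ is a Markov chain. Let $J$ be an independent uniform time index. Put $T=(J,T_J)$, and let $A,B,E,X,\dots$ denote the letters at time $J$. The source is i.i.d. and conditioning reduces entropy, so
$$I(W;\mathbf A|\mathbf B,\mathbf E)\ge\sum_iI(T_i;A_i|B_i,E_i)=n\,[I(T;A)-I(T;B)],$$
$$I(W;\mathbf B|\mathbf E)\le\sum_iI(T_i;B_i|E_i)=n\,[I(T;B)-I(T;E)].$$
By memorylessness, the three channel terms in (4) and (5) are at most $nI(X;Y|Z)$, $nI(X;Y)$ and $nI(X';Y')$. These depend only on the marginal laws of $X$ and $X'$.

Thus $R_M\le\alpha_n+o(1)$ and $R_M+R_K\le\beta_n+o(1)$ for pairs $(\alpha_n,\beta_n)$ of the stated form. It remains to see that the set of such pairs is compact. The quantities $p_A$, $H(A|T)-H(B|T)$ and $H(E|T)-H(B|T)$ are averages over $t$ of functions of $p_{A|T=t}$. By Carathéodory's theorem, $|\mathcal A|+2$ values of $T$ suffice to preserve them all. Compactness follows, and a convergent subsequence finishes the proof. ∎

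The theorem extends to stochastic degradation, since the coding problem and the formulas depend only on the Alice–Bob and Alice–Eve marginals.

## 7. Two remarks

Neither remark is used above.

**The same proof gives the region of [3].** Drop the independence of $V$ and $S$. In Section 3, take
$$r_1=\min\{H(V|Y),H(V|S)\}-\delta,\qquad r_2=H(U|Y)+\delta-r_1.$$
All three checks hold once $\beta$ is reduced by $[I(V;S)-I(V;Y)]_+$, and Section 5 still applies.

For semantic security, let $e_m$ be the error probability of the final code on message $m$, and let $d_m=D(Q_{K\mathbf Z|M=m}\,\|\,\mathrm{unif}_{\mathcal K}\times Q_{\mathbf Z})$. The average of $d_m$ is $\Delta(M,K|\mathbf Z)$. Keeping the better half of the messages therefore makes $\max_m(e_m+d_m)\to0$. Every law on the remaining messages then satisfies $I(M,K;\mathbf Z)\le\max_md_m$.

**The key in Theorem 1 cannot always be message-free.** Let $S$ be two independent fair bits. Let the binary input $X$ select one of them, let $Y$ consist of $X$ and the selected bit, and let $Z$ be constant. Take $X$ uniform and independent of $S$, with $U=Y$ and $V$ constant. Then $\alpha=1$ and $\beta=2$, so $(1,1)$ is achievable.

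Suppose $(1,1)$ were weakly achievable with a message-free key. Run the encoder on independent messages $M,\tilde M$ with the same state and private randomness, and hence the same key.

Since $H(\mathbf Y)\le2n$ and $H(M,K)\ge2n-o(n)$, Fano's inequality gives $H(\mathbf Y|M,K)=o(n)$. Thus $H(\mathbf Y,\tilde{\mathbf Y})\lesssim H(M,\tilde M,K)\lesssim3n$.

Both messages are decodable, so
$$4n\lesssim H(\mathbf S,\mathbf Y,\tilde{\mathbf Y})=H(\mathbf S,\mathbf X,\tilde{\mathbf X}).$$
This forces $H(\mathbf X\oplus\tilde{\mathbf X})\ge n-o(n)$. By concavity of binary entropy, the two inputs agree in $n/2+o(n)$ positions on average. The outputs reveal one state bit at those positions and both bits elsewhere. Hence $H(\mathbf S|\mathbf Y,\tilde{\mathbf Y})\lesssim n/2$, and $4n\lesssim3.5n$, a contradiction.
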